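\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}
\title[Removable singularities beyond pluripolar sets]{Removable singularities of plurisubharmonic functions beyond pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D15, 32D20, 32U30, 32U05}
\keywords{Removable singularities, plurisubharmonic functions, $m$-polar sets, pseudoconcave sets}

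\begin{abstract}
We prove that plurisubharmonic functions in $\CC^n$, $n\geq2$, extend across compact $m$-polar sets for all $2\leq m\leq n$, and across compact sets that are pluripolar up to a set of $\sigma$-finite Hausdorff $(2n-4)$-measure. This goes beyond results of Wang and of Chen--Yang on pluripolar sets. Both thresholds are sharp: we construct a nonremovable compact polar set that is pluripolar up to a set of Hausdorff dimension $2n-4$. We also prove a Thullen type extension theorem conjectured by Chen--Wu--Wang.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact subset of a domain $\Omega\subset\CC^n$, $n\geq2$. By the Hartogs theorem, connectedness of $\Omega\setminus K$ is all that is needed to extend holomorphic functions across $K$. Plurisubharmonic (psh) functions have no such property \cite{BT}, so one asks how small $K$ must be in order that every psh function on $\Omega\setminus K$, with no restriction on its growth, extend to $\Omega$.

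Shiffman \cite{Shiffman} showed that $\HH^{2n-2}(K)=0$ suffices, where $\HH^s$ denotes Hausdorff $s$-measure. Building on work of Chen--Wu--Wang \cite{CWW}, Wang \cite[Theorem 1.1]{Wang} showed that complete pluripolarity of $K$ also suffices, and asked about arbitrary compact pluripolar sets. Very recently Chen--Yang \cite[Theorem 1.3]{CY} proved that if $E$ is a closed pluripolar subset of a bounded pseudoconvex domain $\Omega$, then psh functions on $\Omega\setminus E$ extend to the envelope of holomorphy of $\Omega\setminus E$. After localization, this answers Wang's question affirmatively.

We show that pluripolarity can be weakened further. Call a set \emph{hyperpolar} if it is locally contained in the $-\infty$ locus of a subharmonic function whose Levi form has nonnegative trace on every complex hyperplane. Call it \emph{$m$-polar} if the same holds with an $m$-subharmonic function; see Section \ref{sect:prelim} for details. The $m$-polar sets interpolate between the pluripolar sets ($m=n$) and the polar sets of $\mathbb R^{2n}$ ($m=1$).

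\begin{theorem}\label{thm:compact}
If $K$ is a compact hyperpolar subset of a domain $\Omega\subset\CC^n$, $n\geq2$, then each psh function on $\Omega\setminus K$ is the restriction of a unique psh function on $\Omega$. This applies in particular when
\begin{enumerate}[label={\rm(\roman*)}]
\item $K$ is $m$-polar for some $m$ with $2\leq m\leq n$, or
\item $K$ is the union of a pluripolar set and a set of $\sigma$-finite $\HH^{2n-4}$-measure.
\end{enumerate}
\end{theorem}

The two sets in (ii) need not be closed. When $n\geq3$, the theorem covers compact sets no relatively open part of which is pluripolar or $\HH^{2n-2}$-null (Remark \ref{rem:example}). The results quoted above do not apply to such sets, even locally.

Our second result shows that one cannot allow $m=1$ in (i), nor any exponent larger than $2n-4$ in (ii).

\begin{theorem}\label{thm:example}
For every $n\geq2$ there exist a compact set $K\subset\CC^n$ and a continuous psh function $u\geq0$ on $\CC^n\setminus K$ such that
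\begin{enumerate}[label={\rm(\roman*)}]
\item $\HH^{2n-2}(K)<\infty$; in particular, $K$ is polar;
\item $K$ is the union of a subset of countably many complex affine hyperplanes and a set of Hausdorff dimension $2n-4$;
\item $u$ vanishes outside a bounded set, but not identically.
\end{enumerate}
Consequently, $u$ has no psh extension across $K$.
\end{theorem}

Thus all compact $m$-polar sets are removable if and only if $m\geq2$. The example also shows that compactness does not allow one to replace zero measure by finite measure in Shiffman's theorem. Moreover, a compact set can be nonremovable although it is the union of a pluripolar set and an $\HH^{2n-2}$-null set.

Condition (ii) of Theorem \ref{thm:compact} makes sense on manifolds, and for it we can dispense with compactness. A closed subset $S$ of a complex manifold is \emph{pseudoconcave} if each of its points has a neighborhood $U$ with $U\setminus S$ Stein. An $n$-dimensional manifold is \emph{$(n-1)$-complete} if it has a smooth exhaustion function whose Levi form has at least two positive eigenvalues everywhere. Stein manifolds of dimension $n\geq2$ are examples.

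\begin{theorem}\label{thm:manifold}
Let $X$ be a complex manifold of dimension $n\geq2$. Let $E\subset X$ be a closed set which is the union of a pluripolar set and a set of $\sigma$-finite $\HH^{2n-4}$-measure, and let $\varphi$ be psh on $X\setminus E$. Then $\varphi$ has a unique psh extension to $X\setminus S$ for some pseudoconcave set $S\subset E$. If $E$ is compact and $X$ is an open subset of an $(n-1)$-complete manifold, one can take $S=\emptyset$.
\end{theorem}

\begin{remark}
The last assertion contains \cite[Theorem 1.2]{Wang}, without the cohomological hypotheses made there. If $X$ is Stein, then so is $X\setminus S$ by \cite{DG}, and hence $\varphi$ extends to the envelope of holomorphy of $X\setminus E$. So the first assertion contains the theorem of Chen--Yang. We claim no novelty for the pluripolar case of Theorems \ref{thm:compact} and \ref{thm:manifold}, which is the only case when $n=2$.
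\end{remark}

The same method gives a Thullen type theorem in which the hypothesis concerns only a thin family of slices. Write $\Delta_r=\{w\in\CC:|w|<r\}$ and $\Delta=\Delta_1$.

\begin{theorem}\label{thm:Thullen}
Let $D$ be a domain in $\CC^{n-1}$, $n\geq2$, and let $E$ be a closed pluripolar subset of $D\times\Delta$ contained in $D\times\Delta_r$ for some $r<1$. Let $\varphi$ be psh on $(D\times\Delta)\setminus E$. Suppose that, for every $a$ in some nonpluripolar set $A\subset D$, the function $\varphi(a,\cdot)$ is locally bounded above near $E_a:=\{w:(a,w)\in E\}$. Then $\varphi$ has a unique psh extension to $D\times\Delta$.
\end{theorem}

This is the conjecture at the end of Section 4 of \cite{CWW} (arXiv version). It is proved there when $E$ is complete pluripolar and $A$ has positive Lebesgue measure. The case $E=D\times\{0\}$ is due to Harvey--Polking \cite{HP}, who sharpened a theorem of Siu \cite{Siu}.

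The proofs in \cite{CWW, Wang} rest on an Ohsawa--Takegoshi type theorem or on the extension of closed positive currents. We use instead a maximum principle on the superlevel sets $\{\varphi\geq t\}$, an idea that belongs to S\l odkowski's theory of local maximum sets \cite{Slod81, Slod86}. We do not know whether the first assertion of Theorem \ref{thm:manifold} holds for every closed hyperpolar subset of a domain in $\CC^n$.

Section \ref{sect:prelim} collects what we need about hyperpolar sets. The four theorems are then proved, in order, in Sections \ref{sect:compact}--\ref{sect:Thullen}.

\section{Hyperpolar sets and their potentials}\label{sect:prelim}

Subharmonic and psh functions are understood not to be identically $-\infty$ on any component of their domain. Pluripolar means locally pluripolar. By Josefson's theorem \cite{Josefson}, a pluripolar subset of $\CC^n$ lies in the $-\infty$ locus of a psh function on $\CC^n$, and countable unions of such sets are pluripolar. The \emph{regularizations} $\rho_j$ of a subharmonic function $\rho$ are its convolutions with a standard radial smoothing kernel at scale $1/j$. They decrease pointwise to $\rho$.

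For a real $C^2$ function $\psi$ on an open subset of $\CC^n$, let $\Lambda(\psi)$ be the sum of the $n-1$ smallest eigenvalues of $(\partial^2\psi/\partial z_j\partial\bar z_k)$. This is the minimum of the traces of the Levi form of $\psi$ on complex hyperplanes, so
\begin{equation}\label{eq:superadd}
\Lambda(\psi_1+\psi_2)\geq\Lambda(\psi_1)+\Lambda(\psi_2).
\end{equation}
Wherever $\Lambda(\psi)>0$, the Levi form of $\psi$ has at least two positive eigenvalues.

\begin{definition}
A subharmonic function $\rho$ is \emph{$(n-1)$-psh} if its regularizations satisfy $\Lambda(\rho_j)\geq0$. A set $E\subset\CC^n$ is \emph{hyperpolar} if each of its points has a neighborhood $U$ carrying an $(n-1)$-psh function equal to $-\infty$ on $E\cap U$.
\end{definition}

Similarly, a subharmonic function $\rho$ is \emph{$m$-subharmonic} if the first $m$ elementary symmetric functions $e_1,\dots,e_m$ of the Levi eigenvalues $\lambda_1,\dots,\lambda_n$ of each $\rho_j$ are nonnegative (see \cite{Blocki}). If $e_1,e_2\geq0$, then $e_1^2=\sum\lambda_k^2+2e_2$ shows that $e_1\geq\max\lambda_k$, that is, $\Lambda(\rho_j)\geq0$. Hence, for $2\leq m\leq n$,
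\begin{equation}\label{eq:chain}
\text{pluripolar}\ \Longrightarrow\ m\text{-polar}\ \Longrightarrow\ \text{hyperpolar}\ \Longrightarrow\ \text{polar}.
\end{equation}

Further examples come from Riesz potentials. Harvey--Lawson \cite{HL} used these potentials in a similar way to remove singularities of subsolutions that are locally bounded above. The following lemma is classical.

\begin{lemma}\label{lem:Riesz}
If $q>0$ and $Z\subset\CC^n$ has $\sigma$-finite $\HH^q$-measure, then there is a finite positive measure $\mu$ whose potential $\int|z-y|^{-q}\,d\mu(y)$ is infinite at every $z\in Z$.
\end{lemma}

\begin{proof}
The conclusion passes to subsets and to countable unions. Suppose first that $\HH^q(Z)=0$. For each $k$, cover $Z$ by balls $B(x_i,r_i)$ with $\sum r_i^q\leq2^{-k}$, and put $\mu_k=\sum r_i^q\delta_{x_i}$. The potential of $\mu_k$ is at least $1$ on $Z$, so $\mu=\sum\mu_k$ will do.

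It remains to treat a Borel set $Z$ of finite measure. Let $\mu=\HH^q|_Z$. At a point $z$ where the potential of $\mu$ is finite,
$$
r^{-q}\mu(B(z,r))\leq\int_{B(z,r)}|z-y|^{-q}\,d\mu(y)\to0\quad\text{as }r\to0.
$$
By the upper density theorem \cite[Theorem 6.2]{Mattila}, this happens only on an $\HH^q$-null subset of $Z$, to which the first case applies.
\end{proof}

Taking $q=2n-2$, we recover the fact that sets of finite $\HH^{2n-2}$-measure are polar.

\begin{proposition}\label{prop:union}
Let $P\subset\CC^n$ be pluripolar and let $Z\subset\CC^n$ have $\sigma$-finite $\HH^{2n-4}$-measure. Then $P\cup Z$ is hyperpolar.
\end{proposition}

\begin{proof}
If $n=2$, then $Z$ is countable and $P\cup Z$ is pluripolar. Let $n\geq3$. Away from the origin, the Levi eigenvalues of $\kappa(z)=-|z|^{4-2n}$ are
$$
(n-2)|z|^{2-2n}\cdot(2-n,\,1,\dots,1),
$$
so $\Lambda(\kappa)=0$ there. The distributional second derivatives of $\kappa$ are locally integrable on $\CC^n$, and therefore $\kappa$ is $(n-1)$-psh on $\CC^n$.

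Take $\mu$ as in Lemma \ref{lem:Riesz} with $q=2n-4$. Since $\mu$ is finite, $\kappa*\mu$ is locally integrable. It is $(n-1)$-psh and equals $-\infty$ on $Z$. Now add a psh function on $\CC^n$ that equals $-\infty$ on $P$, and use \eqref{eq:superadd}.
\end{proof}

\begin{remark}\label{rem:example}
Let $n\geq3$, and let $C\subset\mathbb R$ be a self-similar Cantor set of dimension in $(0,1/n)$. Since $C$ is not polar in $\CC$, the $n$-fold product $C\times\dots\times C$ is not pluripolar, although its dimension is less than $1$. Let $L_0$ be the union of this product and a closed ball of a complex hyperplane. Choose inductively points $x_j\in L_0\cup\dots\cup L_{j-1}$ and homothetic copies $L_j\subset B(x_j,2^{-j})$ of $L_0$, in such a way that every tail of $\{x_j\}$ is dense in $\bigcup L_j$. Let $K$ be the closure of $\bigcup L_j$.

If $j>l$, then $L_j\subset B(x_i,2^{1-i})$ for some $i>l$ with $x_i\in L_0\cup\dots\cup L_l$. It follows that $K$ is compact and that every point of $K\setminus\bigcup L_j$ lies in infinitely many of the balls $\overline B(x_i,2^{1-i})$. Such points form a set of dimension zero, so $K$ satisfies condition (ii) of Theorem \ref{thm:compact}. On the other hand, every nonempty relatively open subset of $K$ contains some $L_j$, and is thus neither pluripolar nor $\HH^{2n-2}$-null.
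\end{remark}

As in \cite{Shiffman, Wang}, the extension problem is reduced to an upper bound by the following result.

\begin{theorem}[Lelong \cite{Lelong}]\label{thm:Lelong}
Let $E$ be a closed polar subset of an open set $\Omega\subset\CC^n\cong\mathbb R^{2n}$. A psh function on $\Omega\setminus E$ which is locally bounded above near every point of $E$ has a unique psh extension to $\Omega$.
\end{theorem}

For such a set $E$ and any psh function $\varphi$ on $\Omega\setminus E$, we put
$$
S(\varphi):=\Big\{p\in E:\ \limsup_{\Omega\setminus E\ni z\to p}\varphi(z)=+\infty\Big\}.
$$
This set is closed in $\Omega$. By Theorem \ref{thm:Lelong}, $\varphi$ has a unique psh extension to $\Omega\setminus S(\varphi)$, which we also denote by $\varphi$.

\section{Proof of Theorem \ref{thm:compact}}\label{sect:compact}

We begin with the maximum principle on superlevel sets. It is known in the language of $q$-psh functions (cf.\ \cite{Slod86}), and it has a short direct proof.

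\begin{lemma}\label{lem:max}
Let $\varphi$ be psh near $p\in\CC^n$, $n\geq2$, and let $t\in\mathbb R$ satisfy $\varphi(p)\geq t$. Let $\psi$ be a real $C^2$ function whose Levi form at $p$ has at least two positive eigenvalues. Then the restriction of $\psi$ to $\{\varphi\geq t\}$ does not have a local maximum at $p$.
\end{lemma}

\begin{proof}
Suppose it does. Restricting to a complex two-plane through $p$, we may assume that $n=2$, $p=0$, and $\psi$ is strictly psh near $0$. Taylor's formula gives $c>0$ and a holomorphic polynomial $g$ with $g(0)=0$ such that
$$
\psi(z)\geq\psi(0)+\Re g(z)+c|z|^2
$$
near $0$. The zero set of $g$ has positive dimension at $0$, so it contains the image of a nonconstant holomorphic disc $\gamma$ with $\gamma(0)=0$. For small $\zeta\neq0$ we have $\psi(\gamma(\zeta))>\psi(0)$, and hence $\varphi(\gamma(\zeta))<t\leq\varphi(\gamma(0))$. This contradicts the submean value inequality for $\varphi\circ\gamma$.
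\end{proof}

The next step transfers this principle from the superlevel sets to $S(\varphi)$. We use the elementary fact that if continuous functions $f_j$ decrease to $f$ on a compact set $\Gamma$, then
\begin{equation}\label{eq:Dini}
\lim_{j\to\infty}\max_\Gamma f_j=\max_\Gamma f\in[-\infty,\infty).
\end{equation}

\begin{proposition}\label{prop:key}
Let $E$ be a closed hyperpolar subset of an open set $\Omega\subset\CC^n$, $n\geq2$, and let $\varphi$ be psh on $\Omega\setminus E$. If $p\in S:=S(\varphi)$ and $\psi$ is a real $C^2$ function near $p$ with $\Lambda(\psi)(p)>0$, then $\psi|_S$ does not have a local maximum at $p$.
\end{proposition}

\begin{proof}
Suppose it does, and replace $\psi$ by $\psi-\psi(p)-\delta|z-p|^2$ with $\delta>0$ small. We can then find a ball $B\subset\subset\Omega$ centered at $p$ and a number $c<0$ such that
$$
\psi(p)=0,\qquad \Lambda(\psi)>0\ \text{ on }\overline B,\qquad \psi<c\ \text{ on }S\cap\partial B.
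$$
We take $B$ so small that there is a negative $(n-1)$-psh function $\rho$ near $\overline B$ with $\rho=-\infty$ on $S\cap\overline B$. The compact set $\partial B\cap\{\psi\geq c\}$ misses $S$, so $\varphi<t$ on it for some $t\in\mathbb R$. Put
$$
F:=\overline B\cap\big(S\cup\{z\in\Omega\setminus S:\varphi(z)\geq t\}\big),\qquad
\Gamma:=F\cap(S\cup\partial B).
$$
Both sets are compact, since $\varphi$ is upper semicontinuous off $S$. At each point of $\Gamma$, either $\rho=-\infty$ or $\psi<c$. Hence $\psi+\varepsilon\rho\leq c$ on $\Gamma$ for every $\varepsilon>0$.

By \eqref{eq:superadd}, $\Lambda(\psi+\varepsilon\rho_j)>0$ on $\overline B$ for large $j$. Near a point of $F\setminus\Gamma$, the set $F$ coincides with $\{\varphi\geq t\}$. Lemma \ref{lem:max} therefore shows that the maximum of $\psi+\varepsilon\rho_j$ over $F$ is attained on $\Gamma$. Letting $j\to\infty$ and using \eqref{eq:Dini}, we obtain
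$$
\psi+\varepsilon\rho\leq c\quad\text{on }F.
$$
As $\varepsilon>0$ is arbitrary, $F\cap\{\psi>c\}$ is contained in $\{\rho=-\infty\}$, which has Lebesgue measure zero.

Thus $\varphi<t$ almost everywhere on $V\setminus S$, where $V:=B\cap\{\psi>c\}$. By the submean value inequality, $\varphi\leq t$ everywhere on $V\setminus S$. Since $V$ is a neighborhood of $p$, this contradicts $p\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\varphi$ be psh on $\Omega\setminus K$. If the compact set $S(\varphi)$ were nonempty, the function $|z|^2$ would attain a maximum on it, contrary to Proposition \ref{prop:key}. So $S(\varphi)=\emptyset$, and Theorem \ref{thm:Lelong} gives the unique extension. The sets in (i) and (ii) are hyperpolar by \eqref{eq:chain} and Proposition \ref{prop:union}.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sect:example}

We start from a compactly supported function that is psh outside a small set. On that set we dominate it by functions of the same kind with smaller exceptional sets, and we repeat the process indefinitely. The scheme is in the spirit of the constructions of Cantor sets with large polynomial hulls, such as \cite{Vitushkin}.

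In this section $\|\cdot\|$ is the maximum norm, $z=(z',z_n)$, and $C$ denotes constants depending only on $n$. A \emph{polydisc of radius $r$} is a set $Q(a,r)=\{z:\|z-a\|\leq r\}$.

\begin{definition}
Let $L,M,W\subset\CC^n$ be compact. We say that \emph{$M$ screens $L$ within $W$} if there is a bounded function $v:\CC^n\to[0,\infty)$ which vanishes outside $W$, has a positive lower bound on a neighborhood of $L$, and is continuous and psh on $\CC^n\setminus M$.
\end{definition}

This relation implies $L\subset W$. It is preserved if $M$ is enlarged, or if an invertible complex affine map is applied to all three sets.

\begin{lemma}\label{lem:glue}
Consider a rooted tree in which each vertex has finitely many children. Suppose that compact sets $L_i,W_i\subset\CC^n$ are attached to each vertex $i$, and that
$$
M_i:=\bigcup\{L_j: j\text{ is a child of }i\}
$$
screens $L_i$ within $W_i$. Let $K$ be the closed set of points all of whose neighborhoods meet $W_i$ for infinitely many $i$. Then there is a continuous psh function $u\geq0$ on $\CC^n\setminus K$ which vanishes outside $\bigcup W_i$ and is positive on $L_{\rm root}\setminus K$.
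\end{lemma}

\begin{proof}
Let $v_i$ be the functions given by the definition. Multiplying them by positive constants, starting at the root, we arrange that $v_j>\sup v_i$ near $L_j$ whenever $j$ is a child of $i$. Put $u=\sup_iv_i$.

Fix $x\notin K$. On some neighborhood of $x$, all but finitely many $v_i$ vanish identically. The set $J=\{i:x\in M_i\}$ is finite, because each $i\in J$ has a child $j$ with $x\in L_j\subset W_j$. For this child, $v_j>v_i$ near $x$. Descending the tree in this way until we leave $J$, we find for each $i\in J$ a vertex $l\notin J$ with $v_l>v_i$ near $x$. Hence, near $x$, the function $u$ is the maximum of finitely many $v_l$ with $l\notin J$, and these are continuous and psh near $x$. The remaining assertions are clear.
\end{proof}

The sets $L_i$ will be polydiscs and affine images of the slabs
$$
T_k:=\{\|z'\|\leq R_k,\ |z_n|\leq2^{-nk}\},\qquad R_k:=3-1/k,\quad k\geq1.
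$$
We also put
$$
H:=\{\|z'\|\leq3,\ z_n=0\},\qquad V_k:=\{\|z'\|\leq3,\ |z_n|\leq2^{n-k}\}.
$$
We shall use twice that, for $N\geq2$ and $\eta\leq1/2$,
\begin{equation}\label{eq:roots}
|\zeta^N-1|\leq\eta\quad\Longrightarrow\quad|\zeta-\xi|\leq\eta\ \text{ for some }\xi\text{ with }\xi^N=1.
\end{equation}
Indeed, $\zeta=\xi(1+y)^{1/N}$ with $|y|\leq\eta$, and the derivative of $(1+y)^{1/N}$ has modulus at most $2/N$ for $|y|\leq1/2$.

The first step replaces a polydisc by a few very thin slabs. For $\nu\geq1$, let $\Sigma_\nu$ be the set of maps of $\CC^n$ that interchange the coordinates $z_j$ and $z_n$ and then add $\xi$ to the $j$th coordinate, where $1\leq j\leq n$ and $\xi^{2n^2\nu}=1$. It consists of $2n^3\nu$ isometries for $\|\cdot\|$.

\begin{lemma}\label{lem:polydisc}
For each $\nu\geq1$, the set $\bigcup_{\sigma\in\Sigma_\nu}\sigma(T_\nu)$ screens $Q(0,1)$ within $Q(0,2)$.
\end{lemma}

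\begin{proof}
Put $N=2n^2\nu$, $\eta=2^{-n\nu}$, and
$$
f(z)=\prod_{j=1}^n(z_j^N-1),\qquad M=\Big\{\|z\|\leq2,\ \min_j|z_j^N-1|\leq\eta\Big\}.
$$
By \eqref{eq:roots}, $M\subset\bigcup_\sigma\sigma(T_\nu)$. Define $v=1$ on $M$, $v=\log^+(2^{n+1}/|f|)$ on $\{\|z\|<2\}\setminus M$, and $v=0$ elsewhere. Since $|f|\geq\eta^n$ on $Q(0,2)\setminus M$, the function $v$ is bounded, and it is continuous and psh on $\{\|z\|<2\}\setminus M$. If $\|z\|=2$ and $z\notin M$, then
$$
|f(z)|\geq(2^N-1)\eta^{n-1}\geq2^{(n^2+n)\nu-1}>2^{n+1},
$$
so $v$ vanishes near $z$. Thus $v$ is continuous and psh off $M$. Finally, $|f|\leq2^n$ on $Q(0,1)$, whence $v\geq\log(4/3)$ near $Q(0,1)$.
\end{proof}

The second step makes a slab thinner. The price is a family of small polydiscs placed along complex affine subspaces of codimension two, and this is where the exponent $2n-4$ comes from.

\begin{lemma}\label{lem:slab}
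There is $k_0=k_0(n)$ with the following property. For each $k\geq k_0$ there is a family $\mathcal Q_k$ of at most $Ck^42^{(2n-4)k}$ polydiscs of radius $2^{n-k}$, centered on $H$, such that $T_{k+1}\cup\bigcup\mathcal Q_k$ screens $T_k$ within $V_k$.
\end{lemma}

\begin{proof}
Put $N=k^4$, $\eta=2^{-k}$, $g(\zeta)=(\zeta/R_k)^N-1$, and
$$
f(z)=\eta^{-n}z_n\,g(z_1)\cdots g(z_{n-1}).
$$
Consider the subsets
$$
Y=\Big\{\|z'\|\leq R_{k+1},\ \min_{j<n}|g(z_j)|\leq\eta\Big\},\qquad G=\{\|z'\|<R_{k+1}\}\setminus Y
$$
of $\CC^{n-1}$, and the compact set
$$
M=T_{k+1}\cup\big(Y\times\{|z_n|\leq2^n\eta\}\big)\subset V_k.
$$
Define $v=1$ on $M$, $v=\log^+(2^n/|f|)$ on $(G\times\CC)\setminus M$, and $v=0$ elsewhere.

For $z\in(\overline G\times\CC)\setminus M$ we have $|g(z_j)|\geq\eta$ for all $j<n$, and $z\notin T_{k+1}$. Hence
\begin{equation}\label{eq:lower}
|f(z)|\geq|z_n|/\eta\qquad\text{and}\qquad|z_n|>2^{-n}\eta^n.
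\end{equation}
It follows that $v$ is bounded, vanishes outside $V_k$, and is continuous and psh on $(G\times\CC)\setminus M$.

Now let $z\notin M$ with $z'\in\partial G$. If $z'\in Y$, then $|z_n|>2^n\eta$, so $|f(z)|>2^n$ by \eqref{eq:lower}. Otherwise $\|z'\|=R_{k+1}$, and
$$
|f(z)|\geq2^{-n}\eta^{n-2}\big((R_{k+1}/R_k)^N-1\big)
\geq2^{-n-(n-2)k}\bigg(\Big(1+\frac1{3k(k+1)}\Big)^{k^4}-1\bigg).
$$
The right side tends to infinity with $k$, so it exceeds $2^n$ for $k\geq k_0$. In both cases $v$ vanishes near $z$. Thus $v$ is continuous and psh off $M$.

Since $|f|\leq2^{n-1}$ on $T_k$, the open set
$$
\big\{\|z'\|<R_{k+1},\ |z_n|<2^n\eta,\ |f|<\tfrac34\cdot2^n\big\}
$$
contains $T_k$. It lies in $M\cup(G\times\CC)$, so $v\geq\log(4/3)$ on it. Therefore $M$ screens $T_k$ within $V_k$.

Finally, by \eqref{eq:roots}, $Y\times\{|z_n|\leq2^n\eta\}$ is covered by the $(n-1)N$ sets
$$
\{\|z'\|\leq3,\ |z_j-R_k\xi|\leq3\eta,\ |z_n|\leq2^n\eta\},\qquad j<n,\quad\xi^N=1.
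$$
Using an $\eta$-net in the remaining $n-2$ coordinates, we cover each of these by at most $C\eta^{-(2n-4)}$ polydiscs of radius $2^n\eta$ centered on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix an integer $\nu_0\geq\max\{k_0,n+2\}$. We build a tree whose vertices are labeled by the sets $L_i$; different vertices may carry the same set. The root is $Q(0,1)$, the only polydisc of generation $0$. Suppose that $q=Q(a,r)$ is a polydisc of generation $m$, and put $\lambda(z)=a+rz$ and $\nu=\nu_0+m$.
\begin{itemize}
\item The children of $q$ are the slabs $\lambda\sigma(T_\nu)$, $\sigma\in\Sigma_\nu$. The set $W$ attached to $q$ is $Q(a,2r)$.
\item For $k\geq\nu$, the children of the slab $\lambda\sigma(T_k)$ are the slab $\lambda\sigma(T_{k+1})$ and the polydiscs $\lambda\sigma(Q')$, $Q'\in\mathcal Q_k$. The set $W$ attached to $\lambda\sigma(T_k)$ is $\lambda\sigma(V_k)$.
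\end{itemize}
We call these slabs the \emph{slabs of $q$}. The polydiscs $\lambda\sigma(Q')$ are the \emph{successors} of $q$ and have generation $m+1$. By Lemmas \ref{lem:polydisc} and \ref{lem:slab}, Lemma \ref{lem:glue} applies and produces a closed set $K$ and a function $u$.

We first locate $K$. For $q$ as above, put
$$
q^*:=Q(a,4r),\qquad H_q:=\bigcup_{\sigma\in\Sigma_\nu}\lambda\sigma(H)\subset Q(a,3r).
$$
The sets $W$ attached to $q$ and to its slabs lie in $Q(a,3r)$. Each successor $q'$ is centered on $H_q$ and has radius at most $r/4$, so $(q')^*\subset q^*$. Consequently, all sets $W$ in the subtree rooted at $q$ lie in $q^*$. If $K_q$ is defined for this subtree as $K$ is for the whole tree, then $K_q\subset q^*$. In particular, $K$ is compact, and $u$ vanishes outside $Q(0,4)$.

Let $x\in K_q\setminus H_q$. The set $\lambda\sigma(V_k)$, and the sets $(q')^*$ for the successors $q'$ coming from $\mathcal Q_k$, lie within $\|\cdot\|$-distance $2^{n+2-k}r$ of $H_q$. So a small neighborhood of $x$ meets only finitely many of all these sets, and hence $x\in K_{q'}$ for some successor $q'$. By induction,
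\begin{equation}\label{eq:decomp}
K\subset P\cup Z,\qquad P:=\bigcup_qH_q,\qquad Z:=\bigcap_{m\geq0}\ \bigcup_{q\in\mathcal G_m}q^*,
\end{equation}
where $\mathcal G_m$ is the family of polydiscs of generation $m$.

Next we estimate $P$ and $Z$. Write $r_q$ for the radius of $q$, and fix $s>2n-4$. For $q\in\mathcal G_m$, the sum of $r_{q'}^s$ over the successors of $q$ is at most $\theta_s(\nu_0+m)\,r_q^s$, where
$$
\theta_s(\nu):=C\,2^{ns}\,\nu\sum_{k\geq\nu}k^4\,2^{-(s-2n+4)k}.
$$
Thus $\sum_{q\in\mathcal G_m}r_q^s\leq\prod_{l=0}^{m-1}\theta_s(\nu_0+l)$. Since $\theta_s(\nu)$ is finite and tends to $0$ as $\nu\to\infty$, the ratio test gives
\begin{equation}\label{eq:sum}
\sum_{m\geq0}(\nu_0+m)\sum_{q\in\mathcal G_m}r_q^s<\infty\qquad\text{for every }s>2n-4.
\end{equation}
Therefore $\HH^s(Z)=0$ for all $s>2n-4$. Moreover, $\HH^{2n-2}(H_q)\leq C(\nu_0+m)r_q^{2n-2}$ for $q\in\mathcal G_m$, so \eqref{eq:sum} with $s=2n-2$ yields $\HH^{2n-2}(P)<\infty$. Together with \eqref{eq:decomp}, this proves (i).

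In particular $Q(0,1)\setminus K$ is nonempty. As $u$ is positive there, (iii) holds. A psh extension of $u$ across $K$ would be a psh function on $\CC^n$ that vanishes outside $Q(0,4)$ and is positive somewhere, contrary to the maximum principle.

Finally, $K\cap P$ lies in countably many complex affine hyperplanes, and $K\setminus P\subset Z$ has Hausdorff dimension at most $2n-4$. Since $K$ is not removable, Theorem \ref{thm:compact}(ii) shows that $\HH^{2n-4}(K\setminus P)>0$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}\label{sect:manifold}

We need the following criterion for pseudoconcavity. It is a case of S\l odkowski's duality between local maximum sets and their complements \cite{Slod86}. We include a proof, modeled on that of \cite[Theorem 2.6.12]{Hormander}.

\begin{proposition}\label{prop:concave}
Let $S$ be a closed subset of a complex manifold of dimension $n\geq2$. Suppose that there are no point $p\in S$ and real $C^2$ function $\psi$ near $p$ such that $\psi|_S$ has a local maximum at $p$ and the Levi form of $\psi$ at $p$ has at least two positive eigenvalues. Then $S$ is pseudoconcave.
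\end{proposition}

\begin{proof}
We may assume that $S$ is closed in $B(0,3)\subset\CC^n$ and contains $0$. For $z\in B(0,1)$ the Euclidean distance $d(z)$ from $z$ to $S$ is attained. It suffices to show that $-\log d$ is psh on $B(0,1)\setminus S$, for then $\max\{-\log d,\,-\log(1-|z|^2)\}$ is a psh exhaustion function of that open set.

Suppose not. Then there are a closed affine disc $\zeta\mapsto a+\zeta b$ in $B(0,1)\setminus S$, a holomorphic polynomial $h$, and $\delta>0$ such that
$$
-\log d(a+\zeta b)-\Re h(\zeta)+\delta|\zeta|^2
$$
attains its maximum at an interior point. After translating $\zeta$ and adding an affine function to $h$, we may assume that this point is $0$ and that $h(0)=0$. Choose $p\in S$ nearest to $a$ and put $v=p-a$. For small $\zeta$,
\begin{equation}\label{eq:dist}
d(a+\zeta b)\geq|v|\,e^{-\Re h(\zeta)+\delta|\zeta|^2}.
\end{equation}

If $b$ and $v$ are linearly dependent, the function $\log|\zeta b-v|+\Re h(\zeta)$ is harmonic near $0$. By \eqref{eq:dist} it has a strict local minimum at $0$, which is impossible.

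So $b$ and $v$ are independent. With $y$ ranging over the orthogonal complement of their span, the formula
$$
z=a+\zeta b+e^{-h(\zeta)-w}(v+y)
$$
defines holomorphic coordinates $(\zeta,w,y)$ centered at $p$. If $z\in S$, then $|z-a-\zeta b|\geq d(a+\zeta b)$, and \eqref{eq:dist} gives
$$
\chi:=\Re w+\delta|\zeta|^2-\tfrac12\log\big(1+|y|^2/|v|^2\big)\leq0.
$$
Thus $e^\chi|_S$ has a local maximum at $p$. But the Levi form of $e^\chi$ at $p$, restricted to $\{y=0\}$, is $\delta|d\zeta|^2+\frac14|dw|^2$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
The hypothesis on $E$ is invariant under holomorphic changes of coordinates, so Proposition \ref{prop:union} shows that $E$ is hyperpolar in \emph{every} chart. In particular, $\varphi$ extends uniquely to $X\setminus S$, where $S=S(\varphi)$.

Let $p\in S$, and let $\psi$ be a real $C^2$ function whose Levi form at $p$ has at least two positive eigenvalues. Choose coordinates in which this form is diagonal with entries $1,1,\lambda_3,\dots,\lambda_n$. Rescaling the last $n-2$ coordinates, we arrange that $|\lambda_j|<1/n$. In these coordinates $\Lambda(\psi)(p)>0$, so by Proposition \ref{prop:key} the function $\psi|_S$ does not have a local maximum at $p$. Proposition \ref{prop:concave} now shows that $S$ is pseudoconcave.

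Under the additional hypotheses, $S$ is compact and $X$ carries a smooth function whose Levi form has at least two positive eigenvalues everywhere. We have just seen that such a function cannot attain a maximum on $S$. Hence $S=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{thm:Thullen}}\label{sect:Thullen}

We treat a superlevel set of $\varphi$ as the graph of a set-valued function on $D$. For pseudoconcave sets, S\l odkowski \cite{Slod81} showed that fiberwise maxima of psh functions are psh. Our set need not be pseudoconcave along $E$, but this does no harm if the function being maximized is $-\infty$ there.

\begin{proof}[Proof of Theorem \ref{thm:Thullen}]
Choose a psh function $\rho$ on $\CC^n$ with $\rho=-\infty$ on $E$, and $w_0\in\CC$ with $\rho(\cdot,w_0)\not\equiv-\infty$. Removing the pluripolar set $\{\rho(\cdot,w_0)=-\infty\}$ from $A$, we may assume that $E_a$ is polar for every $a\in A$.

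Fix $R\in(r,1)$ and a domain $D'\subset\subset D$ such that $A\cap D'$ is not pluripolar. Such domains exhaust $D$. Choose $t\in\mathbb R$ with $\varphi<t$ on $\overline{D'}\times\partial\Delta_R$. By Theorem \ref{thm:Lelong}, it suffices to prove that
\begin{equation}\label{eq:goal}
\varphi\leq t\quad\text{on }(D'\times\Delta_R)\setminus E.
\end{equation}
The set
$$
F:=(D'\times\overline{\Delta}_R)\cap\big(E\cup\{\varphi\geq t\}\big)
$$
is closed in $D'\times\overline\Delta_R$ and misses $D'\times\partial\Delta_R$. Hence the function
$$
\Phi(z'):=\max\{\rho(z',w):(z',w)\in F\},\qquad\max\emptyset:=-\infty,
$$
is upper semicontinuous on $D'$.

We claim that $\Phi$ is psh or identically $-\infty$. Let $\zeta\mapsto c+\zeta b$, $|\zeta|\leq1$, be an affine disc in $D'$, and let $h$ be a holomorphic polynomial with $\Phi(c+\zeta b)\leq\Re h(\zeta)$ for $|\zeta|=1$. By \cite[Theorem 1.6.3]{Hormander}, we need only prove the same inequality for $|\zeta|<1$. Consider the compact sets
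\begin{align*}
G&:=\{(\zeta,w):|\zeta|\leq1,\ (c+\zeta b,w)\in F\},\\
\Gamma&:=\{(\zeta,w)\in G:|\zeta|=1\ \text{ or }\ (c+\zeta b,w)\in E\}.
\end{align*}
We may assume that $G\neq\emptyset$. The functions
$$
\psi_j(\zeta,w):=\rho_j(c+\zeta b,w)-\Re h(\zeta)+(|\zeta|^2+|w|^2)/j
$$
are smooth and strictly psh on $\CC^2$. They decrease to $\psi:=\rho(c+\zeta b,w)-\Re h(\zeta)$, and $\psi\leq0$ on $\Gamma$. Near a point of $G\setminus\Gamma$, the function $\varphi(c+\zeta b,w)$ is psh, and $G$ is the set where it is at least $t$. By Lemma \ref{lem:max}, the maximum of $\psi_j$ over $G$ is attained on $\Gamma$. Now \eqref{eq:Dini} gives $\psi\leq0$ on $G$, which proves the claim.

Let $a\in A\cap D'$. Since $E_a$ is closed and polar, the function $\varphi(a,\cdot)$ is either identically $-\infty$ or, by hypothesis, extends subharmonically to $\Delta$. The maximum principle gives $\varphi(a,\cdot)<t$ on $\overline\Delta_R\setminus E_a$. So the fiber of $F$ over $a$ is $E_a$, and $\Phi(a)=-\infty$.

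As $A\cap D'$ is not pluripolar, it follows that $\Phi\equiv-\infty$. In other words, $F\subset\{\rho=-\infty\}$, so $F$ has Lebesgue measure zero. Thus $\varphi<t$ almost everywhere on $(D'\times\Delta_R)\setminus E$, and the submean value inequality yields \eqref{eq:goal}.
\end{proof}

\end{document}
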